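\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Res}{Res}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}
\title{Extremal functions for Landau's constant omit discrete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landau's constant $\LL$ is the least inradius of $f(\D)$ among holomorphic
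functions on the unit disk with $\abs{f'(0)}=1$. Rademacher conjectured in 1943
that it is attained by the universal covering of the plane minus a hexagonal
lattice. We prove the discreteness that this conjecture predicts: every extremal
function omits a discrete set, with a bounded number of points in each unit
disk. The main idea is to delete omitted values and restore the inradius by
inflating one remaining value to a tiny disk, which has a negligible effect on
the hyperbolic metric. It follows that extremal functions solve a Schwarz
equation with meromorphic coefficient and obey a balance law. It also follows
that configurations of $N$ points determine $\LL$ up to $O(e^{-c\sqrt N})$, and
that $\LL$ can be computed to $n$ binary places in time $2^{O(n^3)}$. The value
of $\LL$ remains open.
\end{abstract}
\maketitle

\section{Introduction}
Write $R_f$ for the inradius of the image of a holomorphic function $f$ on the
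unit disk $\D$. \emph{Landau's constant}~\cite{Landau} is
\[
 \LL=\inf\left\{\frac{R_f}{\abs{f'(0)}}: f\text{ holomorphic in }\D,\ f'(0)\ne0\right\}.
\]
Ahlfors~\cite{Ahlfors} proved $\LL\ge1/2$ in 1938, and
Wikstr\"om~\cite{WikL} recently obtained $\LL>0.51$ with computer assistance.
Rademacher~\cite{Rademacher} used the hexagonal lattice to show that
\[
 \LL\le\frac{\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)}=0.5432\ldots,
\]
and conjectured equality. Restricting to univalent $f$ gives the constant
$\mathcal U$, for which Wikstr\"om~\cite{WikU} proved
$0.619\le\mathcal U<0.6562681$.

Each of the upper bounds rests on a guess about the extremal domain. For
$\mathcal U$ one removes finitely many analytic slits, guided by necessary
conditions of Jenkins~\cite{Jenkins} and Carroll~\cite{Carroll}. For $\LL$ one
removes isolated points. The study of the extremal functions goes back to
Robinson~\cite{Robinson}, and those for $\LL$ are expected to omit
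lattices~\cite{Eremenko}. Baernstein and Vinson~\cite{BV} showed that the
hexagonal lattice is locally optimal among lattices. Baernstein, Eremenko,
Fryntov and Solynin~\cite{BEFS} solved related covering problems for annuli and
intervals, with discrete extremal sets. For Landau's problem itself we know of
no earlier proof that the omitted set is even countable. Such guesses do need
proof: Zhang~\cite{Zhang} has just disproved the hexagonal conjecture of Ahlfors
and Grunsky for Bloch's constant.

Call $f$ \emph{extremal} if $f(0)=0$, $R_f=1$ and $\abs{f'(0)}=1/\LL$, and call
$E=\C\setminus f(\D)$ an \emph{extremal set}. Extremal functions exist and are
universal covering maps (Section~\ref{sec:norm}). Our main result is the
following.

\begin{theorem}[Discreteness]\label{thm:main}
There are absolute constants $N_0$ and $C$ such that every extremal set $E$ has
these properties.
\begin{enumerate}
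\item[(a)] Every disk of radius $1$ contains at most $N_0$ points of $E$.
\item[(b)] Distinct points $p,q\in E$ satisfy $\abs{p-q}\ge e^{-C(1+\abs q)}$.
\end{enumerate}
\end{theorem}

Every closed unit disk meets $E$. So, like a lattice, $E$ has between $ct^2$ and
$Ct^2$ points in every disk of radius $t\ge2$. The theorem also gives access to
the Euler--Lagrange equations of the problem. Call $c$ a \emph{center} if
$\dist(c,E)=1$, and call the points $p\in E$ with $\abs{p-c}=1$ its
\emph{contacts}. Let $S$ denote the Schwarzian derivative.

\begin{theorem}[Equations for the extremal]\label{thm:equations}
Let $f$ be extremal, with omitted set $E$.
\begin{enumerate}
\item[(a)] We have $Sf+Q(f)f'^2=0$, where $Q$ is meromorphic in $\C$ with pole
set $E$ and principal parts $\frac12(z-p)^{-2}+k_p(z-p)^{-1}$.
\item[(b)] The series $\Theta(z)=\sum_{f(\zeta)=z}(\zeta f'(\zeta))^{-2}$ has at
most simple poles on $E$. There are numbers $\mu_{cp}\ge0$, indexed by the
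centers and their contacts and of total sum at most $1$, such that
\[
 \sum_p\mu_{cp}(p-c)=0\quad\text{for each }c,\qquad
 \Res_p\Theta=-\sum_c\mu_{cp}\overline{(p-c)}\quad\text{for each }p\in E.
\]
\end{enumerate}
\end{theorem}

Part~(b) plays the role that harmonic symmetry plays for $\mathcal U$.

The uniformity in Theorem~\ref{thm:main}(a) reduces Landau's problem to small
finite configurations. Let $\LL_N$ be defined like $\LL$, using only functions
whose omitted set is a union of at most $N$ cosets of some lattice. Rademacher's
conjecture says that $\LL_N$ equals his value for every $N$.

\begin{theorem}[Finite reduction]\label{thm:finite}
\leavevmode
\begin{enumerate}
\item[(a)] There are absolute constants $C,c>0$ with
$\LL\le\LL_N\le\LL+Ce^{-c\sqrt N}$ for all $N\ge1$.
\item[(b)] There is an algorithm that computes $\LL$ with error at most $2^{-n}$
in time $2^{O(n^3)}$.
\end{enumerate}
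\end{theorem}

Thus, if Rademacher's value is too large by $\eps$, there is a doubly periodic
counterexample with only $O(\log^2(1/\eps))$ points per period cell. Replacing
the omitted set by an $\eps$-net would give a power of $1/\eps$ instead.
Rettinger~\cite{Rettinger} proved that $\LL$ is computable; we know of no earlier
single-exponential time bound.

The mechanism behind Theorem~\ref{thm:main} is as follows. If many omitted values
crowd together, then each one on the boundary must touch a large disk in the
image, since otherwise it could be deleted. This forces three of them to be
almost collinear. Deleting the middle one lowers the hyperbolic density by a
definite factor at the scale of the triple, but lets slightly larger disks into
the image. We keep these disks out by inflating a neighboring point to a disk
that is tiny at this scale. In the limit the tiny disk acts as a single
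puncture, so the repair costs nothing. Ahlfors' lemma then carries the local
gain to the origin. The distance to the origin never enters, which is why $N_0$
is uniform.

These results fall short of Rademacher's conjecture. We do not show that $E$ is
a lattice, and we do not improve the numerical bounds for $\LL$ or $\mathcal U$.
The constant $N_0$ comes from compactness, and we do not compute it or the
constants that depend on it. No proof uses machine computation.

Section~\ref{sec:norm} collects facts about the hyperbolic metric, and
Section~\ref{sec:exchange} sets up the deletion and repair.
Sections~\ref{sec:main}, \ref{sec:equations} and~\ref{sec:finite} prove the
three theorems in turn. We write $\ip{z,w}=\Real(z\bar w)$, and $C$ denotes
positive constants that may change from line to line.

\section{Normalization and the hyperbolic metric}\label{sec:norm}

For a nonempty closed set $E\subset\C$ and $z\notin E$, put
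\[
 \frac1{\lambda_E(z)}=\sup\bigl\{\abs{g'(0)}: g\colon\D\to\C\setminus E
 \text{ holomorphic},\ g(0)=z\bigr\},\qquad
 \rho(E)=\sup_{w\in\C}\dist(w,E).
\]
If $E$ is a single point, then $\lambda_E=0$. Otherwise $\lambda_E$ is the
hyperbolic density, of curvature $-4$, on each component of $\C\setminus E$, and
only covering maps attain the supremum. If $E'\subset E$, then
$\lambda_{E'}(z)\le\lambda_E(z)$. The inequality is strict when the component of
$\C\setminus E'$ containing $z$ meets $E$. From the definitions,
\begin{equation}\label{eq:L}
 \LL=\inf\{\rho(E)\lambda_E(0): 0\notin E,\ \rho(E)<\infty\}.
\end{equation}
In particular an extremal function is a covering map. An extremal set $E$ has
connected complement, $\rho(E)=1$ and $\lambda_E(0)=\LL$.

We write $X_n\to X$ for closed sets if $\dist(\cdot,X_n)\to\dist(\cdot,X)$
locally uniformly. Every sequence of closed sets meeting a fixed disk has a
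convergent subsequence. The next lemma is a form of Hejhal's
theorem~\cite{Hejhal}.

\begin{lemma}\label{lem:conv}
If $X_n\to X\ne\varnothing$, then $\lambda_{X_n}\to\lambda_X$ locally uniformly
on $\C\setminus X$.
\end{lemma}
\begin{proof}
Let $z_n\to z\notin X$. If $g$ omits $X$, $g(0)=z$ and $r<1$, then
$g(r\zeta)+z_n-z$ omits $X_n$ for large $n$. Hence
$\limsup\lambda_{X_n}(z_n)\le\lambda_X(z)$. For the converse we may assume that
$X$ has at least two points. The covering maps that omit $X_n$ and send $0$ to
$z_n$ form a normal family by Montel's theorem, and their limits omit $X$ by
Hurwitz's theorem.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $E,E'$ be closed sets with at least two points each, with $\C\setminus E$
connected. Let $W$ be a bounded open set such that $E'\setminus W\subset E$,
$\partial W\cap E'=\varnothing$ and $\partial W\not\subset E$. If
$\lambda_{E'}<\lambda_E$ on $\partial W\setminus E$, then
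$\lambda_{E'}<\lambda_E$ on $V=\C\setminus(E\cup\overline W)$.
\end{lemma}
\begin{proof}
Let $\sigma=\max(\lambda_E,\lambda_{E'})$ on $V$ and $\sigma=\lambda_E$ on
$\overline W\setminus E$. Near $\partial W\setminus E$ we have
$\sigma=\lambda_E$. So $\sigma$ is locally a maximum of densities of curvature
$-4$, and Ahlfors' lemma~\cite{Ahlfors} gives $\sigma\le\lambda_E$.

Thus $u=\log(\lambda_E/\lambda_{E'})\ge0$ on $V$. Since
$\Delta u=4\lambda_E^2(1-e^{-2u})\le8\lambda_E^2u$, the strong maximum principle
shows that $u>0$ or $u\equiv0$ on each component of $V$. As $\C\setminus E$ is
connected, each component has a boundary point in $\partial W\setminus E$, and
$u>0$ near that point.
\end{proof}

Say that a closed set $F$ \emph{covers to radius} $t>0$ if $\dist(z,F)\le1$
whenever $\abs z\le t+2$.

\begin{lemma}[Locality]\label{lem:local}
There are absolute constants $c_0,c_1>0$ with the following properties. Let
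$F\not\ni0$ cover to radius $t$.
\begin{enumerate}
\item[(a)] If $\lambda_F(0)\le1$, then $\dist(0,F)\ge c_1$.
\item[(b)] If $g\colon\D\to\C\setminus F$ is holomorphic and $g(0)=0$, then
$\abs{g(\zeta)}\le c_0^{-1}\artanh\abs\zeta<t$ for $\abs\zeta<\tanh(c_0t)$.
\item[(c)] If $E$ is closed and $E\cap D(0,t)\subset F$, then
$\lambda_E(0)\le\lambda_F(0)\coth(c_0t)$. In particular
$\LL\le\lambda_F(0)\coth(c_0t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in D(0,t)\setminus F$ and let $p$ be a nearest point of $F$. Choose
$q\in F$ within distance $1$ of $z+2(z-p)/\abs{z-p}$. Then $1\le\abs{q-p}\le4$,
so
\[
 \lambda_F(z)\ge\lambda_{\{p,q\}}(z)\ge\tfrac14\lambda_{\{0,1\}}(w),\qquad
 w=\frac{z-p}{q-p},\quad \abs w\le\dist(z,F)\le1.
\]
The density $\lambda_{\{0,1\}}$ is positive and tends to infinity at $0$ and $1$.
This gives (a), and also $\lambda_F\ge c_0$ on $D(0,t)\setminus F$. Part~(b)
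follows because $g([0,\zeta])$ has hyperbolic length at most $\artanh\abs\zeta$.
By (b), the function $g(\zeta\tanh(c_0t))$ omits $E$, which proves the first
claim in (c). For the second take $E=F\cup\{\abs z\ge t\}$ in~\eqref{eq:L}.
\end{proof}

By Lemmas~\ref{lem:conv} and~\ref{lem:local}(a), a minimizing sequence
in~\eqref{eq:L} with $\rho=1$ has a subsequence converging to a minimizer. So
extremal functions exist.

\section{Deleting and inflating omitted values}\label{sec:exchange}

\subsection{Exposed points}
A point $x\in E$ is \emph{exposed}, with \emph{normal} $\nu$, if $\abs\nu=1$ and
the open disk $D(x+\nu/2,1/2)$ misses $E$. Equivalently,
\begin{equation}\label{eq:exposed}
 \ip{y-x,\nu}\le\abs{y-x}^2\qquad\text{for all }y\in E.
\end{equation}

\begin{lemma}\label{lem:exposed}
Let $E$ be extremal and $p\in\partial E$. If some $q\in E$ satisfies
$0<\abs{p-q}\le1/2$, then $p$ is exposed.
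\end{lemma}
\begin{proof}
For $0<\eps<\abs{p-q}$ put $E_\eps=E\setminus D(p,\eps)$. The deleted disk meets
the connected set $\C\setminus E$, so $\lambda_{E_\eps}(0)<\LL$.
By~\eqref{eq:L} there is a point $c_\eps$ with $\dist(c_\eps,E_\eps)>1$. A point
$x_\eps$ of $E$ nearest to $c_\eps$ must lie in $D(p,\eps)$, and
\[
 1\ge\abs{c_\eps-x_\eps}\ge\abs{c_\eps-q}-\abs{q-x_\eps}>\tfrac12-\eps .
\]
Any limit point $c$ of $c_\eps$ as $\eps\to0$ has $\dist(c,E)=\abs{c-p}\ge1/2$.
\end{proof}

The next lemma says how much inflation makes a point redundant.

\begin{lemma}\label{lem:shield}
Let $x\in[y,w]$ with $\abs{y-w}\le1/4$. Suppose that $E'$ contains $y$ and the
closed disk with center $w$ and radius $\kappa=2\abs{y-w}\abs{x-w}$. Then
$\dist(c,E')\le\abs{c-x}$ whenever $\abs{c-x}\ge1/2$.
\end{lemma}
\begin{proof}
Put $\ell=\abs{y-w}$ and $x=(1-s)y+sw$. The function
$G(\tau)=\abs{c-y-\tau(w-y)}$ is at least $1/4$ on $[0,1]$, so
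$G''\le\ell^2/G\le4\ell^2$. Hence
\[
 (1-s)G(0)+sG(1)\le G(s)+2\ell^2s(1-s)=G(s)+s\kappa .
\]
So one of $\abs{c-y}$ and $\abs{c-w}-\kappa$ is at most $\abs{c-x}$.
\end{proof}

\subsection{Blow-ups}
A \emph{blow-up} is a convergent sequence
\[
 X_n=\frac{E_n-a_n}{r_n}\longrightarrow X,
\]
where the $E_n$ are extremal sets, $a_n\in\partial E_n$, the nonzero complex
numbers $r_n$ tend to $0$, and $X$ has at least two points. The points $a_n$ may
tend to infinity. A point of $X_n$ is called exposed if the corresponding point
of $E_n$ is. After rotating the normal, \eqref{eq:exposed} becomes
\begin{equation}\label{eq:scaled}
 \ip{y-x,\nu}\le\abs{r_n}\abs{y-x}^2\qquad\text{for all }y\in X_n.
\end{equation}
By Lemma~\ref{lem:exposed}, all points of $\partial X_n$ in a fixed disk are
exposed for large $n$. The origin and all points of $\partial X$ are limits of
points of $\partial X_n$. By~\eqref{eq:scaled}, $X$ therefore has a supporting
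line at each of these points.

\begin{proposition}[Exchange]\label{prop:exchange}
Let $X_n\to X$ be a blow-up. Let $Z_n\to Z$ be closed sets with
$0\in Z_n\subset X_n$, such that the sets $X_n\setminus Z_n$ are uniformly
bounded. The following conditions cannot both hold.
\begin{enumerate}
\item[(i)] There are positive $\eps_n\to0$ such that every exposed point
$x\in X_n\setminus Z_n$ lies on a segment $[y,w]$ with $y\in Z_n$,
$\abs{r_ny}\le\eps_n$ and $\abs w\le\eps_n$.
\item[(ii)] There are a bounded open set $W\ni0$ and a point
$x^*\in X\setminus\partial W$ such that $\partial W\cup\{x^*\}$ lies in a single
component of $\C\setminus Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume both. Put $X_n'=Z_n\cup\overline D(0,\sqrt{\eps_n})$ and
$E_n'=a_n+r_nX_n'$, and let $n$ be large.

\smallskip\noindent\emph{The inradius does not increase.}
Let $c\in\C$ and let $p=a_n+r_nx$ be a nearest point of $E_n$. We claim that
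$\dist(c,E_n')\le1$. This is clear if $x\in Z_n$, so let $x\notin Z_n$. If
$\abs{c-p}<1/2$, then $\abs{c-a_n}<1$ and $a_n\in E_n'$. Otherwise $x$ is
exposed, and we take $y,w$ from (i). In the original plane the segment has length
$\abs{r_n}\abs{y-w}\le2\eps_n$. In the rescaled plane,
Lemma~\ref{lem:shield} asks for the disk about $w$ of radius
$2\abs{r_n}\abs{y-w}\abs{x-w}=O(\eps_n)$. That disk lies in
$\overline D(0,\sqrt{\eps_n})$. The claim follows, and $\rho(E_n')\le1$.

\smallskip\noindent\emph{The density decreases.}
Choose $x_n^*\in X_n$ with $x_n^*\to x^*$. Then $X_n'\to Z$ and
$Z_n\cup\{x_n^*\}\to Z\cup\{x^*\}$. By (ii),
$\lambda_Z<\lambda_{Z\cup\{x^*\}}$ on the compact set $\partial W$. So
Lemma~\ref{lem:conv} gives
\[
 \lambda_{X_n'}<\lambda_{Z_n\cup\{x_n^*\}}\le\lambda_{X_n}
 \qquad\text{on }\partial W\setminus X_n .
\]
The original base point becomes $-a_n/r_n$. It lies outside $\overline W$,
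because $\abs{a_n}\ge c_1$. The connected set $\C\setminus X_n$ contains this
point, and it meets $W$ since $0\in\partial X_n$. Hence it meets $\partial W$.
Also $X_n'\setminus W\subset X_n$ and $X_n'\cap\partial W=\varnothing$. Thus
Lemma~\ref{lem:compare} applies, and
$\lambda_{E_n'}(0)<\lambda_{E_n}(0)=\LL$. This contradicts~\eqref{eq:L}.
\end{proof}

\section{Discreteness}\label{sec:main}

We apply Proposition~\ref{prop:exchange} twice: first to rule out continua, and
then to rule out almost collinear triples.

\begin{lemma}\label{lem:continuum}
The limit of a blow-up contains no nondegenerate continuum.
\end{lemma}
\begin{proof}
Suppose that $X$ contains one.

\smallskip\noindent\emph{Reduction to a flat limit.}
Let $K$ be the closed convex hull of $X$. The supporting lines found above show
that $K\ne\C$ and $\partial X\subset\partial K$. If $X$ has an interior point,
then $X=K$, because the interior of $K$ is connected and misses $\partial X$.
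Otherwise $X\subset\partial K$. In both cases $\partial X$ contains an arc of
$\partial K$.

Choose an inner point $y$ of this arc at which it has a tangent. For suitable
complex $s_k\to0$, the sets $(X-y)/s_k$ converge to $\R$ or to the closed lower
half-plane. Choose $n_k$ increasing fast enough, and $y_k\in\partial X_{n_k}$
with $y_k-y=o(s_k)$. Then $(X_{n_k}-y_k)/s_k$ is a blow-up with the same limit.
So we may assume that $X$ is $\R$ or the closed lower half-plane.

\smallskip\noindent\emph{Two sheets.}
Let $T$ be the open square $\abs{\Real z},\abs{\Imag z}<1$. Consider the exposed
points $x\in X_n\cap\overline T$ and their normals $\nu$. By~\eqref{eq:scaled},
any limit of such pairs defines a supporting line of $X$, which must be $\R$.
Hence there are positive $\gamma_n\to0$ such that, for all these pairs,
\[
 \abs{\Imag x}\le\gamma_n,\qquad\abs{\Real\nu}\le\gamma_n,\qquad
 \abs{r_n}\le\gamma_n .
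\]
Let $\Sigma_n^\pm$ be the set of these points that have a normal with
$\pm\Imag\nu\ge1/2$. The two sets are compact, and for large $n$ they contain
all exposed points in $\overline T$. If $x,y$ lie in the same set, then
\eqref{eq:scaled} at $x$ and at $y$ gives
$\abs{\Imag(x-y)}\le8\gamma_n\abs{x-y}$, since $\abs{x-y}\le3$. So for large $n$,
\begin{equation}\label{eq:slope}
 \abs{\Imag(x-y)}\le16\gamma_n\abs{\Real(x-y)} .
\end{equation}

\smallskip\noindent\emph{The exchange.}
Let $A_n$ consist of the leftmost and rightmost points of each nonempty
$\Sigma_n^\pm$, and put
\[
 Z_n=(X_n\setminus T)\cup A_n\cup\{0\}.
\]
Let $x\in X_n\setminus Z_n$ be exposed, say with $\Real x\le0$. Let $y$ be the
leftmost point of a set $\Sigma_n^\pm$ containing $x$. Then
$-1\le\Real y<\Real x$, so the ray from $y$ through $x$ meets the imaginary axis
at a point $w$ with $x\in[y,w]$. By~\eqref{eq:slope}, $\abs w\le17\gamma_n$. If
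$\Real x>0$, use the rightmost point instead. So (i) holds with
$\eps_n=17\gamma_n$.

Pass to a subsequence with $Z_n\to Z$. The set $Z\cap T$ has at most five points.
Take $W=D(0,s)$, with $s<1$ and $\partial W\cap Z=\varnothing$, and take
$x^*\in(-1,1)\setminus(Z\cup\partial W)$. Then (ii) holds too, contradicting
Proposition~\ref{prop:exchange}.
\end{proof}

\begin{lemma}\label{lem:triple}
There are no extremal sets $E_n$ and triples of distinct points
$a_n,q_n,p_n\in\partial E_n$ whose diameter tends to $0$ and whose angle at
$q_n$ tends to $\pi$.
\end{lemma}
\begin{proof}
Suppose there are. We may assume that $\abs{a_n-q_n}\le\abs{p_n-q_n}$. Put
$r_n=q_n-a_n$ and $b_n=(p_n-a_n)/r_n$. Then $0,1,b_n\in X_n$, and
\[
 \abs{b_n-1}\ge1,\qquad\arg(b_n-1)\to0,\qquad r_nb_n\to0 .
\]
The points $b_n$ need not be bounded. Pass to a subsequence with $X_n\to X$. By
Lemma~\ref{lem:continuum} the closed set $X$ is totally disconnected. In
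particular $X=\partial X$.

Let $x\in X$. Along a subsequence, choose exposed points $x_n\to x$ with normals
$\nu_n\to\nu$. By~\eqref{eq:scaled},
\[
 \ip{b_n-x_n,\nu_n}\le o(\abs{b_n}),\qquad \ip{-x_n,\nu_n}\le o(1).
\]
Average these inequalities, with weight $3/(2\abs{b_n})$ on the first. In the
limit $\ip{3/2-x,\nu}\le0$. Since $\nu$ also supports $X$ at $x$, we get
$X\subset\partial K$, where $K$ is the closed convex hull of $X\cup\{3/2\}$.

Now $K$ contains $[0,3/2]$ and $1\in\partial K$, so $K$ lies on one side of $\R$.
Either $K\subset\R$, or $K$ contains a nondegenerate triangle with base
$[0,3/2]$. In both cases $X\cap\overline D(1,\kappa)\subset\R$ for some
$\kappa\in(0,1/4]$.

Put $Z_n=X_n\setminus D(1,\kappa)$; this set contains $0$ and $b_n$. Uniformly
for $x\in X_n\setminus Z_n$ we have $\Imag x\to0$, and hence $\arg(b_n-x)\to0$.
The ray from $b_n$ through $x$ therefore meets the imaginary axis at a point
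$w=o(1)$. So (i) holds with $y=b_n$.

Pass to a subsequence with $Z_n\to Z$. Then $Z\subset X\setminus\{1\}$. A closed
totally disconnected set does not separate the plane, so $\C\setminus Z$ is
connected. Moreover $0$ lies in a compact, relatively open subset of $X$. A thin
neighborhood $W$ of that subset has $\partial W\cap X=\varnothing$. So (ii) holds
with $x^*=1$, contradicting Proposition~\ref{prop:exchange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that for each $n$ there is an extremal set $E_n$ with at least $n$
boundary points in some unit disk. By the pigeonhole principle, $\partial E_n$
has subsets whose cardinality tends to infinity and whose diameter tends to zero.
Their points are exposed, by Lemma~\ref{lem:exposed}. Applying the pigeonhole
principle again, choose three of them with normals within $o(1)$ of one unit
vector $\nu_n$. For any two of these points, \eqref{eq:exposed} gives
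\[
 \abs{\ip{y-x,\nu_n}}\le o(1)\abs{y-x}.
\]
Order the three points by their projections on $i\nu_n$. The angle at the middle
one tends to $\pi$, contrary to Lemma~\ref{lem:triple}.

So there is an $N_0\ge2$ such that $\partial E$ has at most $N_0$ points in each
unit disk, for every extremal $E$. Then $\C\setminus\partial E$ is connected. It
is the disjoint union of $\C\setminus E$ and the interior of $E$, so
$E=\partial E$.
\end{proof}

The proof of part~(b) uses the annulus estimate of Beardon and
Pommerenke~\cite{BP}, which we derive in the form needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $q\in E$, $E'=E\setminus\{q\}$ and $\delta=\dist(q,E')$. We may assume that
$\delta\le1/2$. Since $\rho(E')\le1+\delta$, we have
$\lambda_{E'}(0)\ge\LL/(1+\delta)$.

Let $d$ be the hyperbolic distance from $0$ to $q$ in $\C\setminus E'$, and put
$\tau=\log\coth d\ge2e^{-2d}$. Lift the extremal function to the universal cover
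of $\C\setminus E'$. The lift is a self-map of $\D$ that fixes $0$ and omits a
point of modulus $e^{-\tau}$. The hyperbolic density at $0$ of $\D$ minus that
point is $\sinh\tau/\tau$. Hence $\LL\ge\lambda_{E'}(0)\sinh\tau/\tau$, and
\begin{equation}\label{eq:delta}
 \delta\ge\tau^2/6\ge\tfrac23e^{-4d}.
\end{equation}

To bound $d$, let $p_j$ be the points of $E'$ in $D(q,1)$. Choose a ray from $q$
making an angle at least $\pi/N_0$ with every $p_j-q$. Let $z_s$ be its point at
distance $s\le1/2$ from $q$, and put
\[
 J(s)=\min\bigl\{\abs{\log(s/s')}: s'=1\text{ or }s'=\abs{p_j-q}
 \text{ for some }j\bigr\}.
\]
We have $\dist(z_s,E')\ge s\sin(\pi/N_0)$. Also, the map
$\zeta\mapsto q+(z_s-q)e^{J(s)\zeta}$ omits $E'$ on $\D$. Together these give
$\lambda_{E'}(z_s)\le C/\bigl(s(1+J(s))\bigr)$. For $s\le\delta/2$ we use
$\lambda_{E'}(z_s)\le2/\delta$ instead. So $[q,z_{1/2}]$ has hyperbolic length at
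most $C\log(2+\log(1/\delta))$.

Fix a small absolute $\eta>0$. By part~(a), the components of
$\bigcup_{p\in E'}\overline D(p,\eta)$ have diameter at most $2N_0\eta$, so none
of them contains or surrounds $0$ or $z_{1/2}$. Follow $[0,z_{1/2}]$, making
detours along the boundaries of the components that it meets. This path has
length at most $C(1+\abs q)$, and $\lambda_{E'}\le1/\eta$ on it. Thus
\[
 d\le C(1+\abs q)+C\log\bigl(2+\log(1/\delta)\bigr).
\]
With~\eqref{eq:delta} this yields $\log(1/\delta)\le C(1+\abs q)$.
\end{proof}

\section{The equations for an extremal function}\label{sec:equations}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
The branches of $f^{-1}$ differ by M\"obius maps, so $Q=S(f^{-1})$ is holomorphic
on $\C\setminus E$. The chain rule gives $Sf+Q(f)f'^2=0$. By
Theorem~\ref{thm:main} each $p\in E$ is a puncture, and at a puncture $Q$ has the
stated principal part; see~\cite{Hempel}. This proves (a).

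For (b) we use quasiconformal variation, as Yanagihara~\cite{Yanagihara} did for
Bloch's constant.

\smallskip\noindent\emph{Variation of the density.}
For $r>0$, a change of variables gives
\[
 \int_{\abs z>r}\sum_{f(\zeta)=z}\abs{\zeta f'(\zeta)}^{-2}\,dA(z)
 =\int_{\abs f>r}\abs\zeta^{-2}\,dA(\zeta)<\infty .
\]
So $\Theta$ is holomorphic off $E\cup\{0\}$ and has at most simple poles on $E$.

Fix a finite set $A\subset E$ and vectors $\xi_p$, with $\xi_p=0$ for
$p\notin A$. Let $v$ be smooth and compactly supported, equal to $\xi_p$ near
each $p\in E$ and to zero near $0$. For small $t>0$, the map $z+tv(z)$ carries
$E$ to $E_t=\{p+t\xi_p\}$. It lifts to a quasiconformal map $\psi_t$ of $\D$ onto
itself that fixes $0$ and is holomorphic near $0$, and
$\lambda_{E_t}(0)=\LL\abs{\psi_t'(0)}$. The Beltrami coefficient of $\psi_t$ is
$t\omega+O(t^2)$, where $\omega=(v_{\bar z}\circ f)\overline{f'}/f'$. The
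variational formula for self-maps of the disk \cite[Chapter~V]{AhlforsQC} gives
\[
 \log\abs{\psi_t'(0)}=-\frac t\pi\Real\int_\D\frac{\omega(\zeta)}{\zeta^2}\,dA+o(t).
\]
The integral equals $\int_\C v_{\bar z}\Theta\,dA=-\pi\sum_p\xi_p\Res_p\Theta$.
Hence
\[
 \log\lambda_{E_t}(0)=\log\LL+t\,\ell(\xi)+o(t),\qquad
 \ell(\xi)=\Real\sum_p\xi_p\Res_p\Theta .
\]

\smallskip\noindent\emph{Variation of the inradius.}
A center $c$ lies in the interior of the convex hull of its finitely many
contacts; otherwise a small move of $c$ would give a point at distance greater
than $1$ from $E$. So $\dist(z,E)\le1-\kappa_c\abs{z-c}$ near $c$, for some
$\kappa_c>0$, and the centers form a locally finite set. For each $c$ fix
probability weights $\beta_{cp}$ on its contacts with $\sum_p\beta_{cp}(p-c)=0$.
Put $\ell_c(\xi)=\sum_p\beta_{cp}\ip{\xi_p,p-c}$.

Suppose that $\dist(z,E_t)>1$. Then $\dist(z,E)=\dist(z,A)\ge1-O(t)$. So $z$ is
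within $O(t)$ of one of the finitely many centers $c$ with a contact in $A$, and
\[
 \dist(z,E_t)^2\le\sum_p\beta_{cp}\abs{z-p-t\xi_p}^2=1+2t\ell_c(\xi)+O(t^2).
\]
Therefore $\rho(E_t)\le1+t\max(0,\max_c\ell_c(\xi))+O(t^2)$.

\smallskip\noindent\emph{Conclusion.}
By~\eqref{eq:L}, $-\ell(\xi)\le\max(0,\max_c\ell_c(\xi))$ for all $\xi\in\C^A$.
By convex separation, $-\ell=\sum_cm_c\ell_c$ on $\C^A$, with $m_c\ge0$ and
$\sum_c m_c\le1$. Let $A$ increase to $E$ along a sequence for which every $m_c$
converges. Each $p$ is a contact of finitely many centers, so the identities pass
to the limit. Take $\mu_{cp}=m_c\beta_{cp}$.
\end{proof}

\section{The finite reduction}\label{sec:finite}

Fix an extremal set $E$.

\subsection{Periodic sets}
\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
For $t\ge2$ let $A$ be the part of $E$ in the square
$\abs{\Real z},\abs{\Imag z}\le t+1$, and put $E'=A+2t\,\Z[i]$. Then
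$\rho(E')\le1$ and $E'\cap D(0,t-1)\subset E$. By Lemma~\ref{lem:local}(c),
\[
 \lambda_{E'}(0)\le\LL\coth(c_0(t-1)).
\]
By Theorem~\ref{thm:main}(a), $A$ has at most $Ct^2$ points. For large $N$ take
$t=\sqrt{N/C}$ and use the covering map of $\C\setminus E'$. The remaining $N$
are absorbed in the constant, and $\LL\le\LL_N$ is clear.
\end{proof}

\subsection{The algorithm}
We now prove Theorem~\ref{thm:finite}(b). A nearly extremal polynomial may have
exponentially many coefficients, but the Schwarz equation generates them all
from $O(n^2)$ parameters. We search over those parameters.

Let $n$ be large, put $\eps=2^{-n}$, and take an integer $t=O(n)$ with
$\tanh(c_0t)\ge1-\eps$. It suffices to compute $\LL$ with error $O(\eps)$. By
Theorem~\ref{thm:main}(a), $E\cap\overline D(0,2t+6)$ has at most $C_1t^2$
points, with $C_1$ absolute.

A \emph{candidate} consists of a set $F\not\ni0$ of at most $C_1t^2$ points,
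numbers $k_p$ for $p\in F$, and numbers $a\ne0$ and $b$. All these points and
numbers lie in $\eps^8\Z[i]$ and have modulus at most $\eps^{-2}$. There are
$2^{O(n^3)}$ candidates. For each one, let $g$ be the power series solution of
\begin{equation}\label{eq:ode}
 Sg+g'^2\sum_{p\in F}\Bigl(\frac1{2(g-p)^2}+\frac{k_p}{g-p}\Bigr)=0,\qquad
 g(0)=0,\quad g'(0)=a,\quad g''(0)=b .
\end{equation}
Let $P$ be the Taylor polynomial of degree $\eps^{-4}$ of $g((1-4\eps)\zeta)$.
\emph{Accept} the candidate if
\begin{enumerate}
\item[(1)] every point of $\eps\Z[i]\cap\overline D(0,2t+5)$ is within $1+3\eps$
of $F$, and
\item[(2)] $P$ takes no value of $F$ on $\overline\D$.
\end{enumerate}
The output is the least value of $1/\abs{P'(0)}$ among accepted candidates,
computed to within $\eps$.

\smallskip\noindent\emph{Running time.}
Differentiating~\eqref{eq:ode} expresses $g^{(j)}$ as a polynomial of degree
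$O(j)$ in $g'$, $g''$, $1/g'$, the $k_p$ and the $1/(g-p)$. Its coefficients have
denominators dividing $2^j$, and the sum of their moduli is at most $(Cjn^2)^j$.
So the coefficients of $P$ are Gaussian rationals with $2^{O(n)}$ bits, and they
can be found recursively in time $2^{O(n)}$. Whether a polynomial has a zero in
$\overline\D$ can be decided in time polynomial in its degree and bit size, by
subresultant sequences \cite[Chapter~9]{BPR}. The total time is $2^{O(n^3)}$.

\smallskip\noindent\emph{Accepted candidates give upper bounds.}
By (1), the set $F/(1+4\eps)$ covers to radius $t$. By (2),
$\lambda_F(0)\le1/\abs{P'(0)}$. So Lemma~\ref{lem:local}(c) gives
$\LL\le(1+C\eps)/\abs{P'(0)}$.

It remains to find an accepted candidate with $1/\abs{P'(0)}\le\LL+C\eps$.

\smallskip\noindent\emph{Rounding the points.}
Let $F_1$ be a maximal $\eps$-separated subset of $E\cap\overline D(0,2t+6)$.
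Then $\lambda_{F_1}(0)\le\LL$. Move each $p\in F_1$ to a nearest point $p'$ of
$\eps^8\Z[i]$, and call the resulting set $F$. It satisfies (1), it is
$\eps/2$-separated, and $\dist(0,F)\ge c_1/2$. The map
\[
 z\mapsto z+\sum_{p\in F_1}(p'-p)\max\bigl(0,1-2\abs{z-p}/\eps\bigr)
\]
is $K$-quasiconformal with $K\le1+C\eps$, and takes $F_1$ to $F$. Its lift
$\psi\colon\D\to\D$ with $\psi(0)=0$ is holomorphic in a disk $\abs\zeta<r_0$ of
absolute radius, by Lemma~\ref{lem:local}(b). The quasiconformal Schwarz lemma
\cite[Chapter~II]{LV} states that
$\abs{\psi(\zeta)}\le4^{1-1/K}\abs\zeta^{1/K}$. Hence
$\abs{\psi'(0)}\le(4/r_0)^{1-1/K}$, and
\[
 \lambda_F(0)=\abs{\psi'(0)}\,\lambda_{F_1}(0)\le\LL+C\eps .
\]

\smallskip\noindent\emph{Rounding the equation.}
Let $G\colon\D\to\C\setminus F$ be a covering map with $G(0)=0$. It solves an
equation of the form~\eqref{eq:ode}, with certain parameters $k_p^0$;
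see~\cite{Hempel}. The Kraus bound for the Schwarzian of a univalent function
gives $\abs{S(G^{-1})(z)}\le6/\dist(z,F)^2$. Integrating over
$\abs{z-p}=\eps/4$, we get $\abs{k_p^0}\le24/\eps$. By Lemma~\ref{lem:local}(b),
$G'(0)$ and $G''(0)$ are bounded, and $\abs G<2t$ on $\abs\zeta<1-\eps$. Let
$k_p$, $a$, $b$ be grid points nearest to $k_p^0$, $G'(0)$, $G''(0)$. This
defines a candidate, and
\[
 \frac1{\abs{P'(0)}}=\frac1{(1-4\eps)\abs a}\le\LL+C\eps .
\]

We check (2). For $p\in F$, the function $\log\bigl((5t+8)/\abs{G-p}\bigr)$ is
positive and harmonic on $\abs\zeta<1-\eps$, and is $O(\log t)$ at $0$. Harnack's
inequality and the gradient estimate for positive harmonic functions give
\begin{equation}\label{eq:harnack}
 \abs{G-p}\ge\exp(-\eps^{-2}),\qquad
 \frac{\abs{G'}}{\abs{G-p}}\le\eps^{-4}\qquad\text{on }\abs\zeta\le1-2\eps .
\end{equation}
On this disk $\abs{G'}\le2t/\eps$, so the function
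\[
 \varphi=G'^2\sum_{p\in F}\frac{k_p-k_p^0}{G-p}
\]
satisfies $\abs\varphi\le\eps^2$ there. Solve $SH=\varphi$ with $H(0)=0$. Choose
$H'(0)=1+O(\eps^8)$ and $H''(0)=O(\eps^8)$ so that $G\circ H^{-1}$ has first and
second derivatives $a$ and $b$ at $0$. Writing $H$ as a quotient of two solutions
of $y''+\varphi y/2=0$, Gronwall's inequality gives $H(\zeta)=\zeta+O(\eps^2)$ on
$\abs\zeta\le1-2\eps$. By Rouch\'e's theorem, $H^{-1}$ is defined on
$\abs\zeta<1-3\eps$, with values in $\abs\zeta<1-2\eps$.

The chain rule for $S$ shows that $G\circ H^{-1}$ solves~\eqref{eq:ode}, so it
equals $g$. Thus $\abs g<2t$ on $\abs\zeta<1-3\eps$, and by~\eqref{eq:harnack} we
have $\dist(g,F)\ge\exp(-\eps^{-2})$ there. Cauchy's estimates give, on
$\overline\D$,
\[
 \abs{P(\zeta)-g((1-4\eps)\zeta)}\le\frac{2t}\eps\exp(-\eps^{-3})
 <\exp(-\eps^{-2}).
\]
So (2) holds, and Theorem~\ref{thm:finite}(b) is proved.\qed

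\section{Further directions}

What remains of Rademacher's conjecture is a crystallization problem: to show
that the hexagonal lattice is best among the discrete sets satisfying
Theorem~\ref{thm:equations}(b). A first step would be to replace the bound in
Theorem~\ref{thm:main}(b) by an absolute constant. Our exchange needs three
nearby points and does not exclude a close pair far from the origin. An explicit
value of $N_0$ would make the algorithm of Section~\ref{sec:finite} explicit as
well.

For $\mathcal U$, the corresponding statement would be that the complement of an
extremal domain is a locally finite union of analytic arcs, like the slits used
in~\cite{WikU}. Our argument does not give this, because deleting a piece of a
slit can destroy simple connectivity.

\begin{thebibliography}{99}
\bibitem{Ahlfors} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans.
Amer. Math. Soc. \textbf{43} (1938), 359--364.
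\bibitem{AhlforsQC} L.~V. Ahlfors, \emph{Lectures on Quasiconformal Mappings},
Van Nostrand, 1966.
\bibitem{BEFS} A.~Baernstein II, A.~Eremenko, A.~Fryntov and A.~Solynin,
\emph{Sharp estimates for hyperbolic metrics and covering theorems of Landau
type}, Ann. Acad. Sci. Fenn. Math. \textbf{30} (2005), 113--133.
\bibitem{BV} A.~Baernstein II and J.~P. Vinson, \emph{Local minimality results
related to the Bloch and Landau constants}, in Quasiconformal Mappings and
Analysis, Springer, 1998, 55--89.
\bibitem{BPR} S.~Basu, R.~Pollack and M.-F. Roy, \emph{Algorithms in Real
Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BP} A.~F. Beardon and Ch.~Pommerenke, \emph{The Poincar\'e metric of
plane domains}, J. London Math. Soc. (2) \textbf{18} (1978), 475--483.
\bibitem{Carroll} T.~Carroll, \emph{An extension of Jenkins' condition for
extremal domains associated with the univalent Bloch--Landau constant}, Comput.
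Methods Funct. Theory \textbf{8} (2008), 159--165.
\bibitem{Eremenko} A.~Eremenko, \emph{On the hyperbolic metric of the complement
of a rectangular lattice}, arXiv:1110.2696.
\bibitem{Hejhal} D.~A. Hejhal, \emph{Universal covering maps for variable
regions}, Math. Z. \textbf{137} (1974), 7--20.
\bibitem{Hempel} J.~A. Hempel, \emph{On the uniformization of the $n$-punctured
sphere}, Bull. London Math. Soc. \textbf{20} (1988), 97--115.
\bibitem{Jenkins} J.~A. Jenkins, \emph{A criterion associated with the schlicht
Bloch constant}, Kodai Math. J. \textbf{15} (1992), 79--81.
\bibitem{Landau} E.~Landau, \emph{\"Uber die Blochsche Konstante und zwei
verwandte Weltkonstanten}, Math. Z. \textbf{30} (1929), 608--634.
\bibitem{LV} O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal Mappings in the
Plane}, 2nd ed., Springer, 1973.
\bibitem{Rademacher} H.~Rademacher, \emph{On the Bloch--Landau constant}, Amer.
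J. Math. \textbf{65} (1943), 387--390.
\bibitem{Rettinger} R.~Rettinger, \emph{On computable approximations of Landau's
constant}, arXiv:1209.5615.
\bibitem{Robinson} R.~M. Robinson, \emph{Bloch functions}, Duke Math. J.
\textbf{2} (1936), 453--459.
\bibitem{WikL} F.~Wikstr\"om, \emph{A computer-assisted lower bound for Landau's
constant}, arXiv:2609.23236.
\bibitem{WikU} F.~Wikstr\"om, \emph{Bounds for the univalent Bloch--Landau
constant}, arXiv:2610.34580.
\bibitem{Yanagihara} H.~Yanagihara, \emph{Quasi-conformal variations and local
minimality of the Ahlfors--Grunsky function}, J. Analyse Math. \textbf{51}
(1988), 30--61.
\bibitem{Zhang} T.~Zhang, \emph{The Bloch constant is strictly smaller than the
Ahlfors--Grunsky value}, arXiv:2610.16808.
\end{thebibliography}
\end{document}
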